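\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\title{The generalized Calder\'on formula for open arcs:\\
a proof by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short and elementary proof of the open-arc Calder\'on
  formula $\tilde N\tilde S=\tilde J_0^\tau+\tilde K$ of Lintner and
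  Bruno. The proof covers the bicontinuity of the weighted
  single-layer and hypersingular operators $\tilde S$ and $\tilde N$,
  as well as the point spectrum of $\tilde J_0^\tau$. It has three
  ingredients: 1)~One summation by parts, which shows that the
  straight-arc operator is bounded and, modulo constants, coercive;
  2)~Differentiation of the remainder kernel in the parameter of the
  arc, which makes estimates for the singular factor $1/\sin\theta$
  unnecessary; and 3)~Smoothness of null vectors, which reduces
  injectivity to Rellich's lemma and the maximum principle. No use is
  made of results on Ces\`aro operators, interpolation,
  pseudodifferential calculus or the solvability theory of screen
  problems. The argument applies to every Sobolev index
  $s>-\frac12$.
\end{abstract}

\section{Introduction\label{intro}}

On a smooth closed curve, the product of the hypersingular and
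single-layer operators differs from $-I/4$ by a compact operator. This
identity of Calder\'on is a standard source of well-conditioned
integral equations in scattering theory. It fails on an open arc, where
the densities have square-root singularities at the endpoints. Lintner
and Bruno~\cite{LB} found a substitute. If the singularities are built
into the operators as weights, and the arc is periodized by a cosine
substitution, then the product becomes a compact perturbation of an
invertible operator $\tilde J_0^\tau$ whose eigenvalues are known
explicitly.

The operator $\tilde J_0^\tau+I/4$ is not compact, and much of the work
in~\cite{LB} stems from this fact. Boundedness of $\tilde J_0^\tau$ is
derived there from the discrete and continuous Ces\`aro operators and
interpolation. Invertibility is proved by constructing an inverse,
whose boundedness depends on a cancellation. The passage to curved arcs
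and positive frequencies uses Taylor expansions of arbitrary order and
a second interpolation. For injectivity, integrals of Bessel functions
are used to embed the weighted spaces into the energy spaces of the
solvability theory of Stephan and Wendland~\cite{SW,WS}. The condensed
proof in~\cite{BL} takes the same route and refers to~\cite{LB} for
technical details.

Related treatments include those of Saranen and
Vainikko~\cite[Ch.~11]{SV} and of Averseng~\cite{Av} (see
also~\cite{AA}), which rest on periodic pseudodifferential operators.
They study the hypersingular operator on odd functions or,
equivalently, on series of Chebyshev polynomials of the second kind.
The theorem of~\cite{LB} concerns cosine series instead, and the
embedding of the former scale into the latter costs a
derivative~\cite[Sec.~1.3]{Av}. Extensions of~\cite{LB} to elastic and
thermoelastic waves appear in~\cite{XY,KPY}.

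The main observation of the present paper is that the straight-arc
operator has a sign. Let $a_n$ be the cosine coefficients of a
function, and write $a_n=n(b_n-b_{n+2})$. Modulo constants, the
operator is then $-\frac14(I+A)$ with $(Aa)_n=b_n+b_{n+2}$, and
\[
  \re\,(Aa)_n\overline{a_n}=n\left(|b_n|^2-|b_{n+2}|^2\right).
\]
Summing this identity by parts gives boundedness and invertibility
together, for all Sobolev indices at once. The perturbation argument is
then reduced to a single estimate for logarithmic kernels, and
injectivity is proved directly.

Several elements are borrowed. The comparison with the straight arc is
the strategy of~\cite{LB}, and our eigenvalue recurrence is theirs,
written in the unknowns $b_n$. The Chebyshev identities of
Section~\ref{prelim} are classical; they are used in this context
in~\cite{AA,KPY}. The summation by parts is modeled on Elliott's proof
of Hardy's inequality~\cite[Th.~326]{HLP}, and the analogous positivity
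of the Ces\`aro operator on $\ell^2$ is implicit in~\cite{BHS}. Fourier
expansion of a smooth kernel factor is a standard device~\cite{SV}, and
identities of the type~\eqref{im} are familiar from inverse
scattering~\cite{KR}.

Section~\ref{sec2} lists the classical facts we use and states the
theorem. Section~\ref{sec3} treats the straight arc at zero frequency,
Section~\ref{sec4} treats general arcs and frequencies, and
Section~\ref{sec5} concludes the proof. Appendix~\ref{app} contains a
derivation of Maue's identity. No result of~\cite{LB} is assumed.

\section{Preliminaries\label{sec2}}

Let $\Gamma=\br([-1,1])\subset\mathbb R^2$, where $\br$ is injective
and $C^\infty$, and $\tau=|\br'|>0$. Put $\bt=\br'/\tau$ and
$\bn=\bt^\perp$, where $\perp$ denotes rotation through a right angle.
We regard $\br,\tau,\bt,\bn$ as smooth even functions of $\theta$
through $t=\cos\theta$, and write $\br_\theta=\br(\cos\theta)$, and so
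on. A function that appears in a product of operators acts by
multiplication. Operators act on vector-valued functions componentwise.

\subsection{Background}

With $\rho=|\bx-\by|$, let $G_k(\bx,\by)=\frac i4H^1_0(k\rho)$ for
$k>0$ and $G_0(\bx,\by)=-\frac1{2\pi}\ln\rho$. Let $C^\infty_e$ be the
space of smooth, even, $2\pi$-periodic functions. For
$f,\psi\in C^\infty_e$ we set
\begin{align*}
  u_f(\bx)&=\int_0^\pi G_k(\bx,\br_{\theta'})f(\theta')\,d\theta',\\
  v_\psi(\bx)&=\int_0^\pi
  \bn_{\theta'}\cdot\nabla_{\by}G_k(\bx,\br_{\theta'})\,
  \psi(\theta')\tau_{\theta'}\sin^2\theta'\,d\theta'.
\end{align*}
These are the single- and double-layer potentials with arc-length
densities $f/(\tau\sin\theta)$ and $\psi\sin\theta$. The first density
lies in $L^{3/2}(\Gamma)$, so $u_f$ is continuous in the whole plane by
H\"older's inequality. We use the following textbook facts;
see~\cite{CK1,CK2} for (a)--(c) and~\cite{Ra} for (d).
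\begin{itemize}
\item[(a)] \emph{The kernel.} There are entire functions $E_1,E_2$,
  depending on $k$, such that
  \begin{equation}\label{hankel}
    G_k=-\tfrac1{2\pi}\ln\rho+\rho^2E_1(\rho^2)\ln\rho+E_2(\rho^2).
  \end{equation}
  For $k>0$ one has
  $\im G_k=\frac1{8\pi}\int_{|\bd|=1}e^{ik\bd\cdot(\bx-\by)}\,d\ell(\bd)$,
  and
  \[
    G_k(R\bd,\by)=c_kR^{-1/2}e^{ikR}
    \left(e^{-ik\bd\cdot\by}+O(1/R)\right),\qquad R\to\infty,
  \]
  uniformly for $|\bd|=1$ and bounded $\by$. This expansion may be
  differentiated in $\by$.
\item[(b)] \emph{Jump relations.} At points of $\Gamma$ other than the
  endpoints, the jumps of $\partial u_f/\partial\bn$ and of $v_\psi$
  equal the respective densities, up to sign. The tangential component
  of $\nabla u_f$ tends, from either side, to the arc-length derivative
  of $u_f|_\Gamma$. (These statements are local, and a cutoff reduces
  them to smooth densities on a closed curve.)
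\item[(c)] \emph{Rellich's lemma.} For $k>0$, a solution of
  $\Delta u+k^2u=0$ in the connected set $\mathbb R^2\setminus\Gamma$
  which is $o(|\bx|^{-1/2})$ at infinity vanishes identically.
\item[(d)] \emph{Maximum principle and capacity.} Let $u$ be continuous
  in the plane, harmonic off $\Gamma$ and zero on $\Gamma$. If $u$ is
  bounded, then $u=0$. If $u=\ln|\bx|+\gamma+o(1)$ at infinity, then
  $\gamma=-\ln\capa\Gamma$, where $\capa\Gamma$ is the logarithmic
  capacity.
\end{itemize}

\subsection{Generalized Calder\'on Formula}

The weighted periodic operators of~\cite{LB} are given, for
$\varphi,\psi\in C^\infty_e$ and $0<\theta<\pi$, by
\[
  \tilde S[\varphi](\theta)=u_{\tau\varphi}(\br_\theta),\qquad
  \tilde N[\psi](\theta)=\lim_{z\to0^+}\frac{\partial}{\partial z}\,
  v_\psi(\br_\theta+z\bn_\theta).
\]
They are extended by continuity to the following spaces.

\begin{definition}
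  Let $s\in\mathbb R$ and $e_n(\theta)=\cos n\theta$. We denote by
  $h^s$ the Hilbert space of sequences $a=(a_n)_{n\ge1}$ with scalar
  product $\langle a,a'\rangle_s=\sum_{n\ge1}n^{2s}a_n\overline{a'_n}$
  and norm $\|\cdot\|_s$. The space $H^s_e=H^s_e(2\pi)$ consists of the
  series $a_0+\sum_{n\ge1}a_ne_n$ with $a\in h^s$, and is normed as
  $\mathbb C\oplus h^s$.
\end{definition}

The embedding $H^{s+1}_e\subset H^s_e$ is compact, and
$\bigcap_sH^s_e=C^\infty_e$. From $2e_me_n=e_{m+n}+e_{|m-n|}$ we get
\begin{equation}\label{mult}
  \|e_mf\|_{H^s_e}\le C_s(1+m)^{|s|}\|f\|_{H^s_e}.
\end{equation}
In particular, multiplication by an element of $C^\infty_e$ is bounded
on every $H^s_e$. An operator is called bicontinuous if it is bounded
and has a bounded inverse.

\begin{theorem}\label{main}
  Let $s>-\frac12$ and $k\ge0$. If $k=0$, assume $\capa\Gamma\neq1$.
  Then
  \[
    \tilde S:H^s_e\to H^{s+1}_e,\qquad
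    \tilde N:H^{s+1}_e\to H^s_e,\qquad
    \tilde N\tilde S:H^s_e\to H^s_e
  \]
  are bicontinuous, and
  \begin{equation}\label{calderon}
    \tilde N\tilde S=\tilde J_0^\tau+\tilde K .
  \end{equation}
  Here $\tilde K$ is compact on $H^s_e$, while $\tilde J_0^\tau$ is
  bicontinuous on $H^s_e$ and does not depend on $k$. The point
  spectrum of $\tilde J_0^\tau$ is $\Lambda_\infty\cup\Lambda_s$, where
  \begin{align*}
    \Lambda_\infty&=\left\{-\tfrac{\ln2}4\right\}\cup
    \left\{-\tfrac14-\tfrac1{4n}:n\ge1\right\},\\
    \Lambda_s&=\left\{\lambda\in\mathbb C:
    \left|\lambda+\tfrac14+\tfrac1{8s+4}\right|<\tfrac1{8s+4}\right\}.
  \end{align*}
  Each open set $\Lambda_s$ is bounded away from zero and infinity.
  These sets decrease as $s$ increases, and
  $\bigcap_{s>0}\bar\Lambda_s=\{-\frac14\}$.
\end{theorem}

For $s>0$ this is Theorem~1 of~\cite{LB}. (The spectral statement is
also quoted for $s>-\frac12$ in~\cite{KPY}.) The condition on the
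capacity is absent from the statement in~\cite{LB}, but it cannot be
dropped: it excludes exactly the cases in which $\tilde S$ is not
invertible. See Remark~\ref{cap} and compare~\cite[Prop.~1]{AA}.

\section{The straight arc at zero frequency\label{sec3}}

\subsection{The operators $\tilde S_0$, $\tilde N_0$ and $\tilde J_0$
  in the cosine basis\label{prelim}}

Symm's operator
\[
  \tilde S_0[f](\theta)=-\frac1{2\pi}\int_0^\pi
  \ln|\cos\theta-\cos\theta'|\,f(\theta')\,d\theta'
\]
satisfies $\tilde S_0e_0=\frac{\ln2}2e_0$ and
$\tilde S_0e_n=\frac1{2n}e_n$ for $n\ge1$~\cite[Th.~9.2]{MH}. Hence
$\tilde S_0:H^s_e\to H^{s+1}_e$ is bicontinuous for every $s$. On
$C^\infty_e$ we define
\[
  \tilde T_0f=(f\sin\theta)',\qquad
  \tilde D_0f=\frac{f'}{\sin\theta},\qquad
  \tilde N_0=\tilde D_0\tilde S_0\tilde T_0,\qquad
  \tilde J_0=\tilde N_0\tilde S_0 .
\]
Note that $\tilde D_0=-d/dt$. Since
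$2\tilde T_0e_n=(n+1)e_{n+1}-(n-1)e_{|n-1|}$, the operator
$\tilde T_0:H^{s+1}_e\to H^s_e$ is bounded.

From now on $s>-\frac12$. For $a\in h^s$ and $n\ge1$ we put
\begin{equation}\label{bdef}
  b_n=\sum_{j\ge0}\frac{a_{n+2j}}{n+2j},\qquad (Aa)_n=b_n+b_{n+2}.
\end{equation}
By the Cauchy--Schwarz inequality the series converges absolutely, and
each $b_n$ is a continuous functional on $h^s$. The sequence $a$ is
recovered from
\begin{equation}\label{afromb}
  a_n=n(b_n-b_{n+2}).
\end{equation}

\begin{lemma}\label{formula}
  For every cosine polynomial $f=a_0+\sum_{n\ge1}a_ne_n$,
  \begin{equation}\label{J0}
    -4\tilde J_0f=(a_0\ln2+b_2)+\sum_{n\ge1}(a+Aa)_n\,e_n .
  \end{equation}
\end{lemma}
\begin{proof}
  Let $U_n=\sin((n+1)\theta)/\sin\theta$ for $n\ge-1$. Then
  $\tilde T_0U_n=(n+1)e_{n+1}$ and $\tilde D_0e_{n+1}=-(n+1)U_n$, so
  that $\tilde N_0U_n=-\frac{n+1}2U_n$. We have $e_0=U_0$ and
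  $2e_n=U_n-U_{n-2}$ for $n\ge1$. Therefore $-4\tilde J_0e_0=\ln2$ and
  \[
    -4\tilde J_0e_n=\frac{(n+1)U_n-(n-1)U_{n-2}}{2n}
    =e_n+\frac{U_n}{2n}+\frac{U_{n-2}}{2n},\qquad n\ge1 .
  \]
  Also $U_n=2e_n+2e_{n-2}+\cdots$, where the last term is $2e_1$ for
  odd $n$ and $e_0$ for even $n$. Hence
  \[
    \sum_{n\ge1}a_n\frac{U_n}{2n}=\frac{b_2}2+\sum_{m\ge1}b_me_m,\qquad
    \sum_{n\ge1}a_n\frac{U_{n-2}}{2n}=\frac{b_2}2+\sum_{m\ge1}b_{m+2}e_m,
  \]
  and~\eqref{J0} follows.
\end{proof}

\subsection{Boundedness and invertibility of $\tilde J_0$}

\begin{lemma}\label{positive}
  The operator $A$ is bounded on $h^s$. With $c=\min(1,2s+1)$,
  \begin{equation}\label{pos}
    \re\langle Aa,a\rangle_s\ge c\,\|b\|_s^2\qquad\text{for all }a\in h^s .
  \end{equation}
\end{lemma}
\begin{proof}
  Suppose first that $a$, and hence $b$, has finite support.
  By~\eqref{bdef} and~\eqref{afromb}, with $x_+=\max(x,0)$,
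  \begin{align*}
    \re\langle Aa,a\rangle_s
    &=\sum_{n\ge1}n^{2s+1}\left(|b_n|^2-|b_{n+2}|^2\right)\\
    &=\sum_{n\ge1}\left(n^{2s+1}-(n-2)_+^{2s+1}\right)|b_n|^2 .
  \end{align*}
  The last bracket is at least $cn^{2s}$, because
  $(1-\frac1n)^{2s+1}\le1-\frac cn$. This gives~\eqref{pos}. Next,
  $n^{2s}\le3(n+2)^{2s}$ implies $\|Aa\|_s\le3\|b\|_s$.
  So~\eqref{pos} yields $c\|b\|_s^2\le3\|b\|_s\|a\|_s$, and
  \[
    \|Aa\|_s\le3\|b\|_s\le(9/c)\,\|a\|_s .
  \]
  All these inequalities extend to $h^s$ by density.
\end{proof}

\begin{corollary}\label{J0inv}
  The operators $\tilde J_0:H^s_e\to H^s_e$ and
  $\tilde N_0=\tilde J_0\tilde S_0^{-1}:H^{s+1}_e\to H^s_e$ are
  bicontinuous, and~\eqref{J0} holds for all $f\in H^s_e$.
\end{corollary}
\begin{proof}
  The right-hand side of~\eqref{J0} defines a bounded operator on
  $H^s_e$. It agrees with $-4\tilde J_0$ on $C^\infty_e$, since the
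  cosine series of a smooth function may be differentiated term by
  term. On $\mathbb C\oplus h^s$ this operator is triangular, with
  diagonal entries $\ln2$ and $I+A$. By~\eqref{pos} we have
  $\re\langle(I+A)a,a\rangle_s\ge\|a\|_s^2$, so $I+A$ has a bounded
  inverse by the Lax--Milgram lemma.
\end{proof}

\begin{remark}
  For $s\le-\frac12$ the functional $a\mapsto b_2$ is unbounded on
  $h^s$. By~\eqref{J0}, $\tilde J_0$ is then unbounded on $H^s_e$.
\end{remark}

\subsection{Point spectrum of $\tilde J_0$}

\begin{lemma}\label{spectrum}
  The point spectrum of $\tilde J_0$ on $H^s_e$ is
  $\Lambda_\infty\cup\Lambda_s$.
\end{lemma}
\begin{proof}
  By~\eqref{afromb} and~\eqref{pos}, every eigenvalue of $A$ has
  positive real part. So let $\re\zeta>0$, and consider the equation
  $\zeta Aa=a$. It reads $\zeta(b_n+b_{n+2})=n(b_n-b_{n+2})$, that is,
  \begin{equation}\label{rec}
    b_{n+2}=\frac{n-\zeta}{n+\zeta}\,b_n,\qquad n\ge1 .
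  \end{equation}
  We have
  $\ln\bigl|\frac{n-\zeta}{n+\zeta}\bigr|=-\frac2n\re\zeta+O(n^{-2})$.
  Hence, along the even indices and along the odd indices, a solution
  of~\eqref{rec} either vanishes eventually or satisfies
  $|b_n|\sim Cn^{-\re\zeta}$ with $C>0$. A nonzero solution of finite
  support exists precisely when $\zeta$ is a positive integer.
  Thus~\eqref{rec} has a nonzero solution in $h^s$ if and only if
  \begin{equation}\label{zeta}
    \zeta\in\{1,2,3,\dots\}\qquad\text{or}\qquad\re\zeta>s+\tfrac12 .
  \end{equation}
  An eigenvector $a\in h^s$ yields such a solution, by
  Lemma~\ref{positive}. Conversely, given such a solution $b$, define
  $a$ by~\eqref{afromb}. Then $a_n=\zeta(b_n+b_{n+2})$, so $a\in h^s$.
  Since $b_n\to0$, the series in~\eqref{bdef} telescopes to $b_n$.
  Therefore $a\ne0$ and $\zeta Aa=a$.

  The eigenvalues of $-\frac14(I+A)$ are thus the numbers
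  $\lambda=-\frac14-\frac1{4\zeta}$ with $\zeta$ as in~\eqref{zeta}.
  This M\"obius map takes the half-plane in~\eqref{zeta} onto the disc
  $\Lambda_s$. By~\eqref{J0}, the equation $\tilde J_0f=\lambda f$
  amounts to
  \[
    -\tfrac14(I+A)a=\lambda a,\qquad(4\lambda+\ln2)\,a_0=-b_2 .
  \]
  The case $a=0$ gives the eigenvalue $-\frac{\ln2}4$. For any other
  $\lambda$, the second equation merely determines $a_0$.
\end{proof}

\subsection{The operator $\tilde J_0^\tau$}

As in~\cite{LB}, we set
\[
  \tilde S_0^\tau=\tilde S_0\,\tau,\qquad
  \tilde N_0^\tau=\tau^{-1}\tilde N_0,\qquad
  \tilde J_0^\tau=\tilde N_0^\tau\tilde S_0^\tau=\tau^{-1}\tilde J_0\,\tau .
\]
None of these operators involves $k$. Multiplication by $\tau$ is
bicontinuous on $H^s_e$, so the preceding results give the following.

\begin{corollary}\label{tau}
  The operators $\tilde S_0^\tau:H^s_e\to H^{s+1}_e$,
  $\tilde N_0^\tau:H^{s+1}_e\to H^s_e$ and
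  $\tilde J_0^\tau:H^s_e\to H^s_e$ are bicontinuous. The last one has
  point spectrum $\Lambda_\infty\cup\Lambda_s$.
\end{corollary}

\section{The operators $\tilde S$ and $\tilde N$ on a general
  arc\label{sec4}}

Let $V[f](\theta)=u_f(\br_\theta)$, so that $\tilde S=V\tau$. Maue's
identity~\cite{Maue,Mo} expresses $\tilde N$ in terms of $V$ as well.

\begin{lemma}\label{maue}
  For $\psi\in C^\infty_e$ and $\bg=\psi\,\tau\sin^2\theta\;\bn$,
  \begin{equation}\label{Nfact}
    \tilde N\psi=\tau^{-1}\tilde D_0V\tilde T_0\psi+k^2\,\bn\cdot V\bg .
  \end{equation}
\end{lemma}
\begin{proof}
  A derivation is given in Appendix~\ref{app}.
\end{proof}

\subsection{Comparison with the straight arc}

By a \emph{logarithmic kernel} we mean a function
$\kappa(t,t')=p(t,t')\ln|t-t'|+q(t,t')$ with
$p,q\in C^\infty([-1,1]^2)$.

\begin{lemma}\label{log}
  If $\kappa$ is a logarithmic kernel, then the operator
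  $f\mapsto\int_0^\pi\kappa(\cos\theta,\cos\theta')f(\theta')\,d\theta'$
  is bounded from $H^s_e$ to $H^{s+1}_e$.
\end{lemma}
\begin{proof}
  Expand $p(\cos\theta,\cos\theta')=\sum p_{mn}e_m(\theta)e_n(\theta')$,
  and likewise $q$. With $\Pi f=\int_0^\pi f\,d\theta$, the operator
  equals
  \[
    \sum_{m,n\ge0}e_m\bigl(-2\pi p_{mn}\tilde S_0+q_{mn}\Pi\bigr)e_n .
  \]
  The coefficients decay faster than any power of $m+n$.
  By~\eqref{mult}, the series converges in the norm of operators from
  $H^s_e$ to $H^{s+1}_e$.
\end{proof}

\begin{lemma}\label{compare}
  The differences
  \[
    \tilde S-\tilde S_0^\tau:H^s_e\to H^{s+2}_e,\qquad
    \tilde N-\tilde N_0^\tau:H^{s+1}_e\to H^{s+1}_e
  \]
  are bounded.
\end{lemma}
\begin{proof}
  The quotient
  $|\br(t)-\br(t')|/|t-t'|=\bigl|\int_0^1\br'(t'+\sigma(t-t'))\,d\sigma\bigr|$
  is positive and smooth on $[-1,1]^2$. By~\eqref{hankel}, the kernel
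  of $W=V-\tilde S_0$ therefore has the form
  \[
    (t-t')^2p(t,t')\ln|t-t'|+q(t,t')
  \]
  with $p,q$ smooth. This function is $C^1$, and its $t$-derivative is
  again a logarithmic kernel. Since $\tilde D_0=-d/dt$, Lemma~\ref{log}
  shows that $V$, $W$ and $\tilde D_0W$ are all bounded from $H^s_e$ to
  $H^{s+1}_e$.

  The identity $(Wf)''=\tilde T_0(\tilde D_0W)f$ now shows that $W$ is
  bounded from $H^s_e$ to $H^{s+2}_e$. Hence so is
  $\tilde S-\tilde S_0^\tau=W\tau$. Finally, by~\eqref{Nfact},
  \[
    (\tilde N-\tilde N_0^\tau)\psi
    =\tau^{-1}(\tilde D_0W)\tilde T_0\psi+k^2\,\bn\cdot V\bg,
  \]
  and both terms are bounded on $H^{s+1}_e$.
\end{proof}

\subsection{Bicontinuity of $\tilde S$ and $\tilde N$}

\begin{lemma}\label{inj}
  The operator $\tilde N$ is injective on $C^\infty_e$. So is
  $\tilde S$, unless $k=0$ and $\capa\Gamma=1$.
\end{lemma}
\begin{proof}
  \emph{The case $k>0$.} Write $(f,h)=\int_0^\pi f\cdot\bar h\,d\theta$
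  and
  $\hat f(\bd)=\int_0^\pi e^{-ik\bd\cdot\br_\theta}f(\theta)\,d\theta$.
  By~(a), the leading terms of $u_f$ and $v_\psi$ at infinity are
  proportional to $\hat f(\bd)$ and $\bd\cdot\hat\bg(\bd)$. By~(c)
  and~(b), therefore,
  \begin{equation}\label{far}
    \hat f\equiv0\ \Longrightarrow\ f=0,\qquad\qquad
    \bd\cdot\hat\bg\equiv0\ \Longrightarrow\ \psi=0 .
  \end{equation}
  Since $G_k$ is symmetric, the formula for $\im G_k$ in~(a) gives
  \begin{equation}\label{im}
    \im(Vf,f)=\frac1{8\pi}\int_{|\bd|=1}|\hat f|^2\,d\ell .
  \end{equation}
  Thus $V$, and with it $\tilde S$, is injective.

  Now suppose $\tilde N\psi=0$, and let $f=\tilde T_0\psi$. An
  integration by parts gives $\hat f=-ik\,\bd^\perp\cdot\hat\bg$.
  Multiplying~\eqref{Nfact} by $\bar\psi\,\tau\sin^2\theta$ and
  integrating by parts, we find $0=k^2(V\bg,\bg)-(Vf,f)$.
  By~\eqref{im}, the imaginary part of this equation is
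  \[
    0=\frac{k^2}{8\pi}\int_{|\bd|=1}
    \left(|\hat\bg|^2-|\bd^\perp\cdot\hat\bg|^2\right)d\ell
    =\frac{k^2}{8\pi}\int_{|\bd|=1}|\bd\cdot\hat\bg|^2\,d\ell .
  \]
  Hence $\psi=0$ by~\eqref{far}.

  \emph{The case $k=0$.} Suppose that $f\in C^\infty_e$ is nonzero and
  that $Vf$ equals a constant $\beta$. Put $M=\int_0^\pi f\,d\theta$.
  The function $\beta-u_f$ vanishes on $\Gamma$, is not identically
  zero by~(b), and equals $\frac M{2\pi}\ln|\bx|+\beta+o(1)$ at
  infinity. By~(d),
  \begin{equation}\label{robin}
    M\ne0\qquad\text{and}\qquad 2\pi\beta=-M\ln\capa\Gamma .
  \end{equation}
  If $\capa\Gamma\ne1$ this excludes $\beta=0$, so $\tilde S$ is
  injective. If $\tilde N\psi=0$, then for $f=\tilde T_0\psi$ the
  function $Vf$ is constant by~\eqref{Nfact}, while $M=0$. Hence $f=0$.
  So $\psi\sin\theta$ is constant, and $\psi=0$.
\end{proof}

\begin{lemma}\label{bicont}
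  Under the hypotheses of Theorem~\ref{main}, the operators
  $\tilde S:H^s_e\to H^{s+1}_e$ and $\tilde N:H^{s+1}_e\to H^s_e$ are
  bicontinuous.
\end{lemma}
\begin{proof}
  By Corollary~\ref{tau} and Lemma~\ref{compare} we can write
  \[
    \tilde S=\tilde S_0^\tau(I+L_1),\qquad
    \tilde N=\tilde N_0^\tau(I+L_2),
  \]
  where $L_1:H^s_e\to H^{s+1}_e$ and $L_2:H^{s+1}_e\to H^{s+2}_e$ are
  bounded for every $s>-\frac12$. In particular, $L_1$ is compact on
  $H^s_e$ and $L_2$ is compact on $H^{s+1}_e$. A null vector satisfies
  $f=-L_jf$, and each use of this equation gains a derivative. It
  therefore lies in $C^\infty_e$, and vanishes by Lemma~\ref{inj}. The
  Fredholm alternative completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}\label{sec5}}

\begin{proof}
  Lemma~\ref{bicont} gives the bicontinuity of $\tilde S$, of
  $\tilde N$, and hence of $\tilde N\tilde S$.
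  Equation~\eqref{calderon} holds with
  \[
    \tilde K=\tilde N(\tilde S-\tilde S_0^\tau)
    +(\tilde N-\tilde N_0^\tau)\tilde S_0^\tau .
  \]
  By Corollary~\ref{tau} and Lemma~\ref{compare}, this operator is
  bounded from $H^s_e$ to $H^{s+1}_e$, so it is compact on $H^s_e$. The
  assertions about $\tilde J_0^\tau$ are contained in
  Corollary~\ref{tau}. Finally, the discs $\Lambda_s$ lie in the
  half-plane $\re\lambda<-\frac14$ and are tangent to its boundary at
  $-\frac14$. Their radii $1/(8s+4)$ decrease to zero as $s\to\infty$,
  which gives the remaining claims.
\end{proof}

\begin{remark}\label{cap}
  Let $k=0$ and $\capa\Gamma=1$, as for a segment of length $4$. A
  solution of $\tilde S\varphi=1$ would satisfy
  $\varphi=(\tilde S_0^\tau)^{-1}[1]-L_1\varphi$ and would thus be
  smooth. This contradicts~\eqref{robin} with $f=\tau\varphi$ and
  $\beta=1$. So $\tilde S$ is not invertible, and neither is
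  $\tilde N\tilde S$. All other assertions of Theorem~\ref{main} hold
  in this case too, with the same proof.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{maue}\label{app}}

\begin{proof}
  If $H$ is a symmetric $2\times2$ matrix and $Q$ is the rotation
  through a right angle, then $H+Q^THQ=(\tr H)I$. Take for $H$ the
  Hessian of $G_k$ in $\bx$, whose trace is $-k^2G_k$. Since
  $\nabla_\by G_k=-\nabla_\bx G_k$, we obtain for $\bx\ne\by$
  \[
    (\bn_\theta\cdot\nabla_\bx)(\bn_{\theta'}\cdot\nabla_\by)G_k
    =k^2\,\bn_\theta\cdot\bn_{\theta'}\,G_k
    -(\bt_\theta\cdot\nabla_\bx)(\bt_{\theta'}\cdot\nabla_\by)G_k .
  \]
  Let $\bx\notin\Gamma$ and $\by=\br_{\theta'}$. Multiply by
  $\psi(\theta')\tau_{\theta'}\sin^2\theta'$ and integrate over
  $0<\theta'<\pi$. In the last term, use
  \[
    \frac d{d\theta'}G_k(\bx,\br_{\theta'})
    =-\tau_{\theta'}\sin\theta'\;\bt_{\theta'}\cdot\nabla_\by G_k
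  \]
  and integrate by parts. There are no boundary terms, because
  $\psi\sin\theta'$ vanishes at $0$ and $\pi$. The result is
  \[
    \bn_\theta\cdot\nabla v_\psi(\bx)
    =k^2\,\bn_\theta\cdot u_{\bg}(\bx)
    -\bt_\theta\cdot\nabla u_{\tilde T_0\psi}(\bx).
  \]
  Now put $\bx=\br_\theta+z\bn_\theta$ with $0<\theta<\pi$, and let
  $z\to0^+$. The arc-length derivative along $\Gamma$ is
  $\tau^{-1}d/dt=-\tau^{-1}\tilde D_0$. Hence~(b) and the continuity of
  $u_\bg$ give~\eqref{Nfact}.
\end{proof}

\end{document}
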